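\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\nind}{\mathrel{\not\!\perp\!\!\!\perp}}
\newcommand{\lin}{\mathrel{\text{---}}}
\newcommand{\dotl}{\mathrel{\cdots}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\mh}{\mathsf{h}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Generalized Permutohedra from Graphs with Four Types of Edges]{Generalized Permutohedra\\ from Graphs with Four Types of Edges}
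\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohammadi, Uhler, Wang and Yu showed that the conditional independence relations of a directed acyclic graph are encoded by a Minkowski sum of matroid polytopes. We treat the graphs of Lauritzen and Sadeghi, which have four types of edges, may contain cycles, and include both LWF and AMP chain graphs. We prove that every such graph has a faithful regular Gaussian distribution, and that its relations are encoded by a Minkowski sum of $2$-polymatroid polytopes. Graphic matroids suffice when no arrowhead meets a line. In general the constant $2$ is optimal: an LWF chain graph on six nodes admits no Minkowski sum of matroid polytopes, and recognizing the chain graphs that admit one is coNP-hard.
\end{abstract}
\maketitle

\section{Introduction}

Separation in a graph specifies a collection of conditional independence (CI) relations among variables attached to its nodes. Each relation labels some walls of the $S_n$ fan, and deleting these walls leaves a coarser fan. Our aim is to decide, for a class of graphs containing most graphical models in use, whether this fan comes from a polytope and from which elementary pieces that polytope can be built.

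For an undirected graph the polytope is the graph associahedron, a Minkowski sum of standard simplices \cite{CD,MPSSW}. Mohammadi, Uhler, Wang and Yu \cite{MUWY} proved that the polytope also exists for a directed acyclic graph (DAG), and that it can be taken to be a Minkowski sum of matroid polytopes. They extended this to $m$-separation in loopless mixed graphs. That criterion does not describe chain graphs, in either the LWF interpretation \cite{LW,Fry} or the AMP interpretation \cite{AMP}. Lauritzen and Sadeghi \cite{LS} placed DAGs, ancestral graphs and both kinds of chain graphs under one separation criterion, using graphs with four types of edges and no restriction on cycles.

In this paper we show that the polytope exists for every graph with four types of edges, and we construct it in two ways. The first construction uses a faithful Gaussian distribution, obtained by writing conditional covariances as signed sums over connecting walks. The second is a Minkowski sum of $2$-polymatroid polytopes, which are lattice polytopes in $[0,2]^n$. If no arrowhead meets a line, as in DAGs and AMP chain graphs, graphic matroid polytopes are enough. One might expect matroids to be enough for all graphs, but this fails for an LWF chain graph on six nodes. Moreover, it is coNP-hard to tell for which chain graphs they suffice. We also show that exponentially many summands can be necessary, even for DAGs.

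Faithful Gaussian distributions were known for several subclasses: undirected graphs \cite{LM}, graphs with directed and bidirected edges \cite{SRMSG}, ancestral graphs \cite{RS}, LWF chain graphs \cite{Pen11}, and AMP chain graphs and their marginal versions \cite{LPM,Pen14}. For these, the existence of the polytope already follows from \cite[\S4]{MUWY}. To our knowledge the general case was open, even for the chain mixed graphs of \cite{LS}; see \cite[\S1]{Sad} for the existence problem and \cite{MS,TSS} for recent work on such graphs. It does not reduce to chain graphs by replacing bidirected edges with latent variables, since this can change the model \cite{TSS}. Our walk formula extends the trek rule \cite{Wri,STD} and is close in spirit to the walk algebra of \cite{Zha}. Our matroids extend the trek and canyon matroids of \cite[\S5]{MUWY}. The strategy of realizing one dependence at a time also underlies the completeness proofs in \cite{GP,SB}.

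\section{Notation and background}

As in \cite[\S2]{MUWY}, juxtaposition of sets and elements denotes union. The \emph{$S_n$ fan} is cut out in $\RR^n$ by the hyperplanes $x_i=x_j$. A relation $i\ind j\mid K$ labels the walls on which $x_i=x_j$ and the larger coordinates are exactly those indexed by $K$. A \emph{generalized permutohedron} is a polytope whose normal fan coarsens the $S_n$ fan.

For $\omega:2^{[n]}\to\RR$ with $\omega(\emptyset)=0$, and for arbitrary subsets $A,B,C$, put
\[
\omega(A;B\mid C)=\omega(AC)+\omega(BC)-\omega(ABC)-\omega(C).
\]
We omit $C$ when it is empty. The function $\omega$ is \emph{submodular} if $\omega(i;j\mid K)\ge0$ for all distinct $i,j\notin K$. In that case let
\[
P_\omega=\Big\{x\in\RR^n:\ \sum_{i\in A}x_i\le\omega(A)\text{ for all }A\subseteq[n],\ \ \sum_{i\in[n]}x_i=\omega([n])\Big\}.
\]

\begin{lem}[{\cite{MPSSW}, \cite[\S2]{MUWY}}]\label{lem:sub}
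The generalized permutohedra are the polytopes $P_\omega$ with $\omega$ submodular, and sums of submodular functions correspond to Minkowski sums. The walls labeled $i\ind j\mid K$ are absent from the normal fan of $P_\omega$ if and only if $\omega(i;j\mid K)=0$.
\end{lem}

A \emph{polymatroid} is a nondecreasing submodular function. It is a \emph{$w$-polymatroid} if it is integer valued and $\omega(i)\le w$ for all $i$; then $P_\omega$ is a lattice polytope in $[0,w]^n$. For a polymatroid, all three terms of the chain rule
\begin{equation}\label{eq:chain}
\omega(AA';B\mid C)=\omega(A;B\mid C)+\omega(A';B\mid AC)
\end{equation}
are nonnegative. The $1$-polymatroids are the rank functions of matroids, and their polytopes are the matroid polytopes. For a rank function, $\rk(i;j\mid K)>0$ holds exactly when
\begin{equation}\label{eq:matroid}
i,j\notin\Span(K)\quad\text{and there is a circuit $Z$ with }ij\subseteq Z\subseteq Kij.
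\end{equation}

Question A of \cite{MUWY} asks whether a given collection of CI relations comes from a submodular function. Question B asks which collections come from sums of matroid rank functions. We take up both questions for the following graphs.

\section{Graphs with four types of edges}

A \emph{graph} $G$ on $[n]$ may have \emph{lines} $u\lin v$, \emph{arrows} $u\to v$, \emph{arcs} $u\leftrightarrow v$ and \emph{dotted lines} $u\dotl v$. Two nodes may be joined by several different edges, and cycles of every kind are allowed. Edges other than lines are called \emph{marked}. An arrow has a \emph{tail} at one end and a \emph{head} at the other, an arc has two heads, and a dotted line has two \emph{dots}. A \emph{line component} is a connected component of the graph formed by all the nodes and the lines.

\begin{defn}[\cite{LS}]\label{def:sep}
A \emph{section} of a walk is a maximal subwalk made of lines, possibly a single node. A section is \emph{entered} and \emph{left} by the marks that the two neighboring edges have at it. We agree that the first section is entered by a tail and the last is left by a tail. A section is a \emph{collider} if its marks are two heads, or a head and a dot. A walk is \emph{connecting given $K$} if every collider section meets $K$ and no other section does. For disjoint $A,B,K$ we write $A\ind B\mid K$ if no walk from $A$ to $B$ is connecting given $K$.
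\end{defn}

These relations form a compositional graphoid \cite[Theorem~1]{LS}. For DAGs they are the d-separations, and for summary graphs, including ancestral graphs, they are the $m$-separations. An \emph{LWF chain graph} consists of lines and arrows, with no cycle that contains an arrow and has all its arrows pointing the same way. Replacing its lines by dotted lines gives the AMP model \cite[\S3.3]{LS}. When heads meet lines, Definition~\ref{def:sep} and the criterion of \cite[\S6]{MUWY} can define different models.

A \emph{$G$-associahedron} is a generalized permutohedron whose absent walls are exactly those labeled by the relations of $G$. We call $G$ \emph{MSMP} if some $G$-associahedron is a Minkowski sum of dilated matroid polytopes. A distribution is \emph{faithful} to $G$ if its CI relations are exactly those of $G$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $G$ be any graph on $[n]$ with four types of edges.
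\begin{enumerate}
\item There is a regular Gaussian distribution faithful to $G$. In particular, a $G$-associahedron exists.
\item Some $G$-associahedron is a Minkowski sum of at most $\binom n2 2^{n-2}$ polytopes of $2$-polymatroids.
\item If no endpoint of a line carries a head, then the summands can be taken to be polytopes of graphic matroids.
\item The constant $2$ in \textup{(2)} cannot be lowered: there is an LWF chain graph on six nodes that is not MSMP. Deciding whether an LWF chain graph is MSMP is coNP-hard.
\end{enumerate}
\end{thm}

Part (3) contains the main theorem of \cite{MUWY}. We prove (1) in \S\ref{sec:gauss}, (3) in \S\ref{sec:matroid}, (2) in \S\ref{sec:lines}, and the hardness statement in \S\ref{sec:limits}.

Call a polymatroid $\omega$ \emph{compatible} with $G$ if $\omega(a;b\mid C)=0$ whenever $a\ind b\mid C$ in $G$. By \eqref{eq:chain} and the graphoid axioms, the same then holds with sets in place of $a$ and $b$. A \emph{witness} for a dependence $i\nind j\mid K$ of $G$ is a compatible polymatroid with $\omega(i;j\mid K)>0$. Lemma~\ref{lem:sub} gives the following criterion:
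\begin{itemize}
\item[(W)] A Minkowski sum of dilated polymatroid polytopes is a $G$-associahedron if and only if every summand is compatible with $G$ and every dependence of $G$ has a witness among the summands.
\end{itemize}
There are at most $\binom n2 2^{n-2}$ dependences, so for (2) and (3) it is enough to find one witness for each. We end this section with a dependence that no matroid can witness.

\begin{prop}\label{prop:six}
The LWF chain graph with nodes $a,b,c,k,l,x$ and edges
\[
a\to k\lin x\lin l\leftarrow b,\qquad b\to c\leftarrow x
\]
is not MSMP.
\end{prop}

We isolate the obstruction, since it is needed again in \S\ref{sec:limits}. A \emph{sink} is a node at which every edge has a head.

\begin{lem}\label{lem:obstruction}
Let $X$ be a nonempty set of nodes, and let $a,b,k,l$ be distinct nodes outside $X$. Suppose that the edges meeting $aklX$ are $a\to k$, $b\to l$, the lines $k\lin x\lin l$ for $x\in X$, and some arrows from $X$ to sinks. If a matroid is compatible with the graph and $X\cap\Span(kl)=\emptyset$, then $\rk(a;j\mid K)=0$ for every $j\notin ak$ and every $K\subseteq[n]\setminus aj$.
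\end{lem}

\begin{proof}
Let $Y=[n]\setminus abkX$. The graph has the relations
\[
x\ind ab(X\setminus x)\mid kl\quad(x\in X),\qquad a\ind b,\qquad k\ind b\mid aX,\qquad ak\ind Y\mid bX.
\]
The first two hold because a connecting walk cannot continue past a sink outside the conditioning set. The third holds because every first step from $k$ is blocked. For the fourth, consider a walk that starts in $ak$ and is connecting given $bX$. From a noncollider section inside $ak$ it can only use the edge $a\to k$. A noncollider section containing $k$ avoids $X$, so it is the single node $k$. A collider section containing $k$ is left toward $a$ or $b$, and $b$ is blocked. Hence all noncollider sections, including the last, lie inside $ak$.

Since $x\notin\Span(kl)$, the first relation gives $x\notin\Span(abkl(X\setminus x))$ for each $x\in X$. Therefore $\rk(AX)=\rk(A)+|X|$ for all $A\subseteq abkl$. It follows that $\rk(k;b\mid a)=\rk(k;b\mid aX)=0$. With $\rk(a;b)=0$ this gives $\rk(ak;b)=0$, and hence $\rk(ak;bX)=0$. The fourth relation and \eqref{eq:chain} now give $\rk(ak;bXY)=0$. So the matroid is a direct sum in which $ak$ is a summand, and no circuit contains both $a$ and $j$.
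\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
The walk $a\to k\lin x\lin l\leftarrow b\to c\leftarrow x$ shows that $a\nind x\mid klc$. A matroid witness would have $x\notin\Span(klc)$ by \eqref{eq:matroid}. This contradicts Lemma~\ref{lem:obstruction} with $X=\{x\}$.
\end{proof}

\section{A construction from a Gaussian distribution}\label{sec:gauss}

Let $Y$ be a square matrix with an invertible principal submatrix $Y_{ZZ}$. We write $Y/Z=Y-Y_{\bullet Z}Y_{ZZ}^{-1}Y_{Z\bullet}$ for the Schur complement, padded with zeros in the rows and columns $Z$. If $Y$ is invertible, then outside $Z$ the matrix $Y/Z$ is the inverse of $(Y^{-1})_{Z^cZ^c}$. A regular Gaussian with covariance matrix $\Sigma$ satisfies $A\ind B\mid K$ if and only if $(\Sigma/K)_{ij}=0$ for all $i\in A$ and $j\in B$.

Let $\Delta$ be the Laplacian of the graph of lines, let $\deg v$ be the number of lines at $v$, and put $R=(\Delta+\eps I)^{-1}$ for $\eps>0$. Denote tail, head and dot by $\mt,\mh,\md$. In this order, the matrix
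\[
\Theta=\begin{pmatrix}1&1&1\\1&0&0\\1&0&1\end{pmatrix},\qquad\det\Theta=-1,
\]
has zeros exactly at the pairs of marks that form a collider. Give each marked edge $e$ a parameter $z_e$, and let $E$ be the following symmetric matrix indexed by $\{\mt,\mh,\md\}\times[n]$. An edge $e$ with mark $\mu$ at $u$ and mark $\nu$ at $v$ contributes $z_e$ to the entry $((\mu,u),(\nu,v))$ and to its transpose. Define
\[
Y=\Theta\otimes R,\qquad F=(Y^{-1}-E)^{-1},\qquad\Sigma=\text{the $(\mt,\mt)$ block of }F.
\]
The matrix $\Sigma$ is symmetric and equals $R$ at $z=0$, so it is positive definite for small $z$.

\begin{lem}\label{lem:walks}
Fix $\eps>0$. For all sufficiently small $z$ and all $i,j\notin K$,
\begin{equation}\label{eq:walks}
(\Sigma/K)_{ij}=\sum_W(-1)^{c(W)}\prod_{e\in W}z_e\prod_{v\in W}\frac1{\deg v+\eps}.
\end{equation}
Here $W$ runs over the walks from $i$ to $j$ that are connecting given $K$, and $c(W)$ is the number of collider sections. The products run over the marked edges and the nodes of $W$, with multiplicity.
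\end{lem}

\begin{proof}
Let $Z=\{\mt\}\times K$ and $T=Y/Z$. Then $\Sigma/K$ is the $(\mt,\mt)$ block of $F/Z$. Outside $Z$, the inverse of $F/Z$ is $(Y^{-1})_{Z^cZ^c}-E_{Z^cZ^c}$. Hence for small $z$,
\begin{equation}\label{eq:series}
F/Z=T+TET+TETET+\cdots.
\end{equation}
The row and the column $\mt$ of $\Theta$ consist of ones. So the $(\mu,\nu)$ block of $T$ is
\[
\Theta_{\mu\nu}R-(R-R/K)=
\begin{cases}
-(R-R/K)&\text{if $\mu,\nu$ form a collider,}\\
R/K&\text{otherwise.}
\end{cases}
\]
Write $\Delta+\eps I=D-N$, where $D$ is diagonal and $N$ is the adjacency matrix of the lines. The convergent expansion $R=\sum_{m\ge0}D^{-1}(ND^{-1})^m$ shows that $R_{uv}$ is the sum of $\prod_{v'}(\deg v'+\eps)^{-1}$ over all walks of lines from $u$ to $v$. The same expansion for the submatrix outside $K$ shows that $(R/K)_{uv}$ is the sum over those walks that avoid $K$. Thus $(R-R/K)_{uv}$ is the sum over those that meet $K$.

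In \eqref{eq:series}, each factor $E$ now supplies a marked edge and each factor $T$ supplies a section allowed by Definition~\ref{def:sep}. The series converges absolutely for small $z$, and its $((\mt,i),(\mt,j))$ entry is \eqref{eq:walks}.
\end{proof}

Walks with the same edges can have opposite signs in \eqref{eq:walks}. The parameter $\eps$ rules out complete cancellation.

\begin{lem}\label{lem:nonzero}
If $i\nind j\mid K$ in $G$, then $(\Sigma/K)_{ij}$ is a nonzero rational function of $(\eps,z)$.
\end{lem}

\begin{proof}
Let $z^\alpha$ be the monomial of one connecting walk. Group the connecting walks with this monomial by their sequence of marked edges, together with the directions of traversal. There are finitely many groups. Each contributes to the coefficient of $z^\alpha$ a product with one nonzero factor per section, either $(R/K)_{uv}$ or $-(R-R/K)_{uv}$.

Let $\eps\to0$, and let $u,v$ lie in a line component $\tau$. The kernel of $\Delta_{\tau\tau}$ is spanned by the all-ones vector, so $R_{uv}=(|\tau|\eps)^{-1}+O(1)$.
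\begin{itemize}
\item If $\tau$ misses $K$, then every section in $\tau$ is a noncollider, with factor $R_{uv}\sim(|\tau|\eps)^{-1}$.
\item If $\tau$ meets $K$, then the submatrix of $\Delta$ on $\tau\setminus K$ is invertible, so $(R/K)_{uv}$ has a finite limit. If this entry is nonzero, its limit is positive, because it increases as $\eps$ decreases. Hence a noncollider factor tends to a positive constant, and a collider factor is asymptotic to $-(|\tau|\eps)^{-1}$.
\end{itemize}
The number $b$ of sections in components missing $K$ is the same for all groups. Indeed, $2b$ counts the ends of marked edges in those components, with the multiplicities $\alpha$, plus those of $i,j$ that lie there. A group with $c$ colliders therefore contributes $(-1)^c(\gamma+o(1))\eps^{-b-c}$ for some $\gamma>0$. The groups with the largest $c$ dominate and have the same sign. So the coefficient of $z^\alpha$ is nonzero for small $\eps$.
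\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemmas~\ref{lem:walks} and~\ref{lem:nonzero}, the rational function $(\Sigma/K)_{ij}$ vanishes identically if and only if $i\ind j\mid K$ in $G$. The matrix $\Sigma$ is positive definite on a nonempty open set of parameters. Choose a point of this set at which none of the finitely many nonzero functions vanishes. The resulting Gaussian is faithful to $G$. By \cite[\S4]{MUWY}, the function $A\mapsto\log\det\Sigma_{AA}$ is submodular and has the same CI relations, so it defines a $G$-associahedron.
\end{proof}

\section{A construction from graphic matroids}\label{sec:matroid}

In this section $H$ is a graph without lines, so sections are single nodes. For use in \S\ref{sec:lines}, we allow $H$ to have marked loops.

\begin{prop}\label{prop:graphic}
Every dependence $i\nind j\mid K$ of $H$ has a witness that is a graphic matroid.
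\end{prop}

We first put a connecting walk into a normal form. The canyons below are the descending halves of those in \cite{MUWY}, and type (R3) appears in Pe\~na's path criterion \cite{Pen16}.

\begin{defn}
A \emph{canyon} is a directed walk $c_0\to\dots\to c_\ell$, with $\ell\ge0$, whose last node is in $K$ and whose other nodes are not. Its \emph{top} is $c_0$. A \emph{route} is a walk $i=v_0,\dots,v_m=j$, called the \emph{spine}, together with a \emph{bead} at each position $r$. Each position has one of five types.
\begin{itemize}
\item[(R1)] $v_r$ is a noncollider and $v_r\notin K$. The bead is $v_r$.
\item[(R2)] $v_r$ is a collider. The bead is a canyon with top $v_r$.
\item[(R3)] $v_r\in K$ has two dots. The bead is an arrow $p\to v_r$ with $p\notin K$.
\item[(R4)] $v_r\in K$ has two dots. The bead is an arc $v_r\leftrightarrow c_0$ followed by a canyon with top $c_0$.
\item[(R5)] $v_r\in K$ has two dots, and $H$ has an arc from $v_r$ to itself. The bead is $v_r$.
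\end{itemize}
We view a route as a tree, formed by the spine with the beads attached, whose vertices are labeled by nodes of $H$. The loop in (R5) is not part of the tree.
\end{defn}

\begin{lem}\label{lem:route}
If $i\nind j\mid K$, then there is a route whose vertices have distinct labels.
\end{lem}

\begin{proof}
A connecting walk is a route with one-node canyons. Take a route with the fewest edges, and suppose that two vertices $x,y$ have the same label $v$. We will find a smaller route.

A position entered by a head has type (R2), or has type (R1) and is left by a tail. Following arrows along the spine therefore gives:
\begin{itemize}
\item[($*$)] If position $r$ is entered by a head and position $s\ge r$ is not left by a tail, then there is a position $q$ of type (R2), with $r\le q\le s$, such that $v_r\to\dots\to v_q$ followed by the canyon at $q$ is a canyon.
\end{itemize}

Suppose first that $x$ and $y$ are in the same bead. If both are in its canyon, cut out the part between them. Otherwise the bead has type (R4) and $v_r=c_\ell$. Replace it by a bead of type (R5) if $\ell=0$, and by a bead of type (R3) with $p=c_{\ell-1}$ if $\ell\ge1$.

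Now let $x$ and $y$ be in the beads at positions $r<s$. As the new spine, take the tree path from $v_0$ to $x$ followed by the tree path from $y$ to $v_m$. Positions before $r$ and after $s$ keep their beads. If $x\ne v_r$, then the canyon vertices passed before $x$ are outside $K$ and are left by tails, so they get type (R1). If in addition the bead had type (R3) or (R4), then $v_r\in K$ becomes a collider and gets a one-node canyon. The same applies after $y$.

It remains to give a bead to the junction of $x$ and $y$. Let $\mu$ and $\nu$ be the marks by which it is entered and left. We build its bead from discarded edges. In every case below at least one spine edge between $v_r$ and $v_s$ is not reused, so the new route is smaller.

\emph{Case $v\notin K$.} If the junction is a noncollider, give it type (R1). Otherwise, reversing the route if necessary, $\mu$ is a head and $\nu$ is not a tail. Then neither $x$ nor $y$ is the vertex $p$ of a bead of type (R3). If $x$ or $y$ lies in a canyon, use the part of that canyon below it. If not, then $x=v_r$ and $y=v_s$ have type (R1), and ($*$) gives a canyon with top $v$, where $q<s$.

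\emph{Case $v\in K$.} In a route, tails occur only at labels outside $K$, so neither $\mu$ nor $\nu$ is a tail. Unless both are dots, the junction is a collider and gets a one-node canyon. If both are dots, then $x=v_r$ and $y=v_s$. If one of them has type (R3), (R4) or (R5), reuse its bead. Otherwise both have type (R2), so $v_r$ is left by a head and $v_s$ is entered by a head. If one of these two edges is an arrow, its tail is outside $K$. Then $s\ge r+2$, and that arrow is a bead of type (R3). So assume both edges are arcs. If $s=r+1$, the arc is a loop and we use type (R5). If $s\ge r+2$, apply ($*$) to the positions $r+1$ and $s-1$. The arc $v_r\leftrightarrow v_{r+1}$ and the resulting canyon form a bead of type (R4).
\end{proof}

\noindent{\bf Construction of a matroid from a route.}
Fix a route with distinct labels. We build a multigraph $\Gamma$ whose edges are the nodes of $H$. Start with two vertices, a \emph{hub} and a current \emph{rim vertex}, and read the beads in order.
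\begin{itemize}
\item For (R1), join the hub to the current rim vertex by the edge $v_r$. For (R3), join them by a new path with two edges $v_r$ and $p$. This edge or path is a \emph{spoke}.
\item For (R2), move to a new rim vertex, joined to the previous one by one parallel edge for each node of the canyon. These edges form a \emph{rim class}.
\item For (R4), make two such moves, one with the rim class $\{v_r\}$ and one with the rim class formed by the canyon.
\end{itemize}
All other nodes, including those of type (R5), are loops of $\Gamma$. Let $M$ be the cycle matroid of $\Gamma$. For a DAG only (R1) and (R2) occur, and $M$ is a matroid of the kind constructed in \cite[\S5]{MUWY}.
\qed

\begin{example}
In the AMP chain graph with edges $1\dotl2\dotl3$ and $4\to2$, the walk $1\dotl2\leftarrow4\to2\dotl3$ is connecting given $2$. The route has spine $1,2,3$ and a bead of type (R3). Its three spokes are $\{1\}$, $\{2,4\}$ and $\{3\}$, so $\Gamma$ is a triangle with one doubled edge.
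\qed
\end{example}

\begin{lem}\label{lem:compatible}
The matroid $M$ is compatible with $H$.
\end{lem}

\begin{proof}
Suppose $\rk(a;b\mid C)>0$. By \eqref{eq:matroid}, there is a cycle $Z$ of $\Gamma$ with $ab\subseteq Z\subseteq Cab$, and $a,b\notin\Span(C)$. In particular, a canyon containing $a$ or $b$ misses $C$. If $a$ and $b$ are in the same bead, the tree path between them is therefore connecting given $C$.

Let $a$ and $b$ be in the beads at positions $r<s$. Apart from loops, the only cycles that avoid the hub are pairs of edges in one rim class. So $Z$ consists of two spokes and one edge from each rim class between them. Consider a position $q$ with $r<q<s$. Every rim class at $q$ meets $C$. A spoke at $q$ is not contained in $C$, since otherwise it would form, with the part of $Z$ before $q$, a cycle through $a$ inside $Ca$.

Now follow the tree path from $a$ to $b$, and treat each such position $q$ as follows.
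\begin{itemize}
\item[(R1)] Pass through $v_q$, which is not in $C$.
\item[(R2)] Go down the canyon to its first node in $C$ and return.
\item[(R3)] Pass through $v_q$ if $v_q\notin C$. Otherwise $p\notin C$, and we insert $v_q\leftarrow p\to v_q$.
\item[(R4)] Cross the arc, go down the canyon to its first node in $C$, and return the same way. Both visits to $v_q\in C$ are colliders.
\item[(R5)] Pass through $v_q$ if $v_q\notin C$. Otherwise insert the loop.
\end{itemize}
In each case the colliders are in $C$ and the noncolliders are not.

It remains to check the part from $a$ to $v_r$ when $a\ne v_r$. Canyon nodes above $a$ are outside $C$ and are entered by tails, so they do not block the walk. If the bead has type (R3) or (R4), then $v_r$ is a collider on the walk. It lies on $Z$, so it is in $C$. The part from $v_s$ to $b$ is symmetric. Hence $a\nind b\mid C$ in $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphic}]
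The set $K$ meets every rim class and contains no spoke. Contracting $K$ in $\Gamma$ thus merges all rim vertices and keeps them distinct from the hub. The edges $i$ and $j$ are spokes, so they become parallel and are not loops. Hence $\rk(i;j\mid K)=1$, and $M$ is a witness by Lemma~\ref{lem:compatible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Replace every line by a dotted line. No endpoint of a line carries a head, so these nodes lie in no collider section before or after the change. The connecting walks are therefore the same. Now apply Proposition~\ref{prop:graphic} and (W).
\end{proof}

\section{Generalizing to graphs with lines}\label{sec:lines}

In Proposition~\ref{prop:six} the node $x$ occurs both in a collider section and as a noncollider. We handle such nodes by passing to a graph without lines in which the two roles belong to different nodes.

Let $\cS$ be a family of subsets of $[n]$, and let $\cS(A)$ be the set of its members that meet $A$. Let $H$ be a graph without lines whose node set is $\cS$. We say that $H$ \emph{lifts to $G$} if the following holds for every $C$. Whenever $H$ has a connecting walk given $\cS(C)$ from $S$ to $S'$, possibly of length zero, we have $a\nind b\mid C$ in $G$ for all distinct $a\in S$ and $b\in S'$.

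\begin{lem}\label{lem:lift}
Suppose that $H$ lifts to $G$ and that each node of $G$ lies in at most $w$ members of $\cS$. Let $i\ne j$, and suppose that $H$ has a connecting walk given $\cS(K)$ from a member $S\ni i$ to a member $S'\ni j$. Then $i\nind j\mid K$ has a witness that is a $w$-polymatroid.
\end{lem}

\begin{proof}
If $S\ne S'$, take the matroid on $\cS$ given by Proposition~\ref{prop:graphic}. If $S=S'$, take the matroid whose only nonloop is $S$. In both cases it is compatible with $H$, and $\rk(S;S'\mid\cS(K))>0$. The function $\omega(A)=\rk(\cS(A))$ is a $w$-polymatroid, and
\[
\omega(a;b\mid C)=\rk\big(\cS(a);\cS(b)\mid\cS(C)\big).
\]
In particular $\omega(i;j\mid K)>0$ by \eqref{eq:chain}.

To prove compatibility, suppose $\omega(a;b\mid C)>0$. Put $\mathcal A=\cS(a)\setminus\cS(C)$ and $\mathcal B=\cS(b)\setminus\cS(C)$. We claim that $H$ has a connecting walk from $\mathcal A$ to $\mathcal B$ given $\cS(C)$. If $\mathcal A$ and $\mathcal B$ intersect, take a walk of length zero. Otherwise \eqref{eq:chain} gives $S_1\in\mathcal A$, $S_2\in\mathcal B$ and $\mathcal D\subseteq(\mathcal A\cup\mathcal B)\setminus\{S_1,S_2\}$ with $\rk(S_1;S_2\mid\cS(C)\cup\mathcal D)>0$. So some walk from $S_1$ to $S_2$ is connecting given $\cS(C)\cup\mathcal D$. A shortest subwalk from $\mathcal A$ to $\mathcal B$ has no inner node in $\mathcal D$, so it is connecting given $\cS(C)$. This proves the claim. Since $H$ lifts to $G$, we get $a\nind b\mid C$.
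\end{proof}

Suppose now that each member of $\cS$ is \emph{line-connected}, meaning that the lines inside it form a connected graph on it. Define a graph $G_\cS$ on $\cS$ as follows. For each marked edge of $G$ between $u$ and $v$, and all members $S\ni u$ and $S'\ni v$, put an edge with the same marks between $S$ and $S'$.

\begin{lem}\label{lem:quotient}
The graph $G_\cS$ lifts to $G$.
\end{lem}

\begin{proof}
Take a connecting walk given $\cS(C)$ from $S\ni a$ to $S'\ni b$, and replace its edges by the edges of $G$ from which they came. Inside each visited member, use lines to join the node of arrival to the node of departure, starting at $a$ and ending at $b$. At a collider the member meets $C$, and we choose this walk of lines to pass through $C$. At a noncollider the member misses $C$. The resulting walk is connecting given $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
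Let $W$ be a connecting walk from $i$ to $j$ given $K$. Let $\cS$ consist of the line components of $G$ that meet $K$, together with the line components of $G-K$. Each node lies in at most two members, and $\cS(K)$ consists of the members of the first kind. Replace each collider section of $W$ by the member of the first kind containing it, and each noncollider section by the member of the second kind containing it. This gives a walk in $G_\cS$ that is connecting given $\cS(K)$. By Lemmas~\ref{lem:lift} and~\ref{lem:quotient}, the dependence has a $2$-polymatroid witness. Now apply (W).
\end{proof}

\begin{example}[Proposition~\ref{prop:six} continued]
For $a\nind x\mid klc$, the construction assigns the vector $e_1$ to $a$, $e_2$ to $b$, $e_1+e_2$ to both $k$ and $l$, and $e_2+e_3$ to $c$. It assigns the two vectors $e_1+e_2$ and $e_3$ to $x$. The witness sends a set of nodes to the rank of its vectors over $\mathbb F_2$.
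\qed
\end{example}

\begin{remark}
Every graph also has a faithful distribution on a finite state space. For each summand, put independent fair bits on the vertices of $\Gamma$, and give each edge the sum modulo $2$ of the bits at its ends. Let $X_v$ list the bits of all edges assigned to $v$, over all summands. The entropy of $X_A$ in bits is then the sum of the values $\omega(A)$.
\qed
\end{remark}

\section{Limits of the matroid construction}\label{sec:limits}

We now show that, unless $\mathrm P=\mathrm{NP}$, Question B has no answer for LWF chain graphs that can be tested in polynomial time. We use the following NP-complete problem \cite{Bie,HH}: given a simple undirected graph $U$ and distinct nodes $b,x,t$, decide whether $U$ has an induced path from $b$ to $t$ through $x$.

From such an instance we build an LWF chain graph $G$. Add to the nodes of $U$ the new nodes $a,k,l,y,c_0$, and a node $c_u$ for each neighbor $u$ of $x$. The edges of $U-x$ become lines. The other edges of $G$ are
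\[
k\lin x\lin l,\qquad k\lin y\lin l,\qquad a\to k,\qquad b\to l,\qquad t\to c_0\leftarrow y,\qquad u\to c_u\leftarrow x.
\]
The nodes $c_0$ and $c_u$ are sinks, and $\tau=\{k,l,x,y\}$ is a line component. The next proposition, together with Proposition~\ref{prop:six}, proves Theorem~\ref{thm:main}(4).

\begin{prop}
The graph $G$ is MSMP if and only if $U$ has no induced path from $b$ to $t$ through $x$.
\end{prop}

\begin{proof}
Suppose that $P$ is such a path. Let $K$ consist of all nodes except $a$, $y$ and those of $P$. Start with $a\to k\lin x\lin l\leftarrow b$, follow $P$ using two sinks to enter and leave $x$, and end with $t\to c_0\leftarrow y$. This shows that $a\nind y\mid K$. On the other hand, consider a walk from $y$ that is connecting given $Kx$. Since $P$ is induced, its noncollider sections stay within $y$ and the part of $P$ after $x$. Hence $a\ind y\mid Kx$.

A matroid witness for $a\nind y\mid K$ has $y\notin\Span(K)$. It also has $x\notin\Span(K)$, since otherwise $\rk(a;y\mid Kx)=\rk(a;y\mid K)>0$. This contradicts Lemma~\ref{lem:obstruction} with $X=\{x,y\}$. So $G$ is not MSMP.

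Conversely, suppose there is no such path, and let $i\nind j\mid K$ be any dependence. We find a matroid witness by applying Lemma~\ref{lem:lift} to a family of disjoint sets. No head meets $U-x$, so we may turn its lines into dotted lines without changing the model. Let $W$ be a connecting walk from $i$ to $j$ given $K$ with the fewest marked edges.

No node outside $\tau$ is repeated on $W$. Indeed, such a node either carries no head or is a sink, and in both cases the part of $W$ between two visits could be cut out. Call the line components of $\tau\setminus K$ \emph{pieces}. If no collider section of $W$ lies in $\tau$, use $G_\cS$, where $\cS$ consists of the pieces and the singletons outside $\tau$. Otherwise, since $a$ and $b$ are not repeated, there is exactly one such section $\rho$. After reversing $W$ if necessary, it contains $a\to\rho\leftarrow b$.

\emph{Case 1: $k,l\in K$.} Then $W$ starts at $a$, and its noncollider sections in $\tau$ are single nodes $x$ or $y$. If some $x'\in\{x,y\}$ is not a noncollider section of $W$, use $G_\cS$, where $\cS$ consists of $\{k,x',l\}$ and all other singletons.

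Suppose instead that both occur. The only marked edge at $y$ leads to $c_0$, which is not repeated, so $W$ ends at $y$. By minimality, $x$ occurs only once as a noncollider. After $\rho$, the walk therefore traces a path in $U$ from $b$ to $t$ through $x$. Again by minimality, every chord of this path contains $x$. Joining $x$ directly to its first and last neighbors on the path gives an induced path from $b$ to $t$ through $x$, a contradiction.

\emph{Case 2: $k\notin K$ or $l\notin K$.} Then every piece contains $k$ or $l$. No noncollider section $\pi$ of $W$ lies in a piece containing both. For if $\pi$ came before $a$, it would be entered by a tail, and we could go from its first node along lines of the piece to $l\leftarrow b$, omitting $a$. The case where $\pi$ comes after $b$ is symmetric.

Let $\alpha$ be the piece containing $k$ if this piece exists and contains a noncollider section of $W$, and let $\alpha=\emptyset$ otherwise. Define $\beta$ in the same way for $l$. If both are nonempty, then $x,y\in K$, and we put $T=\{x\}$. Otherwise put $T=\tau\setminus\alpha\beta$. In either case $T$ is line-connected and meets $K$. Also, lines lead from $k$ to $T$ within $\alpha T$, and from $l$ to $T$ within $\beta T$.

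Let $\cS$ consist of $a\alpha$, $b\beta$, $T$ and the singletons outside $ab\tau$. Let $H$ have the arrows $a\alpha\to T\leftarrow b\beta$, together with the images of the marked edges of $G$ other than $a\to k$ and $b\to l$ that have no end in $\tau\setminus\alpha\beta$. Then $W$ maps to a walk in $H$ that is connecting given $\cS(K)$.

It remains to check that $H$ lifts to $G$. Consider a connecting walk in $H$ given $\cS(C)$. No head meets $a\alpha$, so this set misses $C$ whenever it is visited. Lift each such visit through the node $a$. Any node of $\alpha$ that is needed, as an endpoint or as the tail of an arrow, is reached from $a$ by $a\to k$ and lines in $\alpha$; this creates a noncollider section outside $C$. An arrow $a\alpha\to T$ is replaced by $a\to k$ followed by lines through $\alpha$ into $T$. Treat $b\beta$ in the same way. A visit to $T$ is either a collider or an endpoint. In the first case, extend the section inside $T$ through a node of $C$. In the second case $T$ misses $C$, and so does the whole section. The lifted walk is connecting given $C$.
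\end{proof}

Finally, the exponential number of summands in Theorem~\ref{thm:main} cannot be avoided, even for DAGs.

\begin{prop}
For each $m\ge1$ there is a DAG $G$ on $3m+1$ nodes such that any $G$-associahedron that is a Minkowski sum of dilated $w$-polymatroid polytopes has at least $2^m/w$ summands.
\end{prop}

\begin{proof}
Take the arrows $v_{r-1}\to a_r\to v_r$ and $v_{r-1}\to c_r\leftarrow v_r$ for $r=1,\dots,m$. For $I\subseteq[m]$ let $K_I=\bigcup_{r\in I}a_rc_r$. The walk that uses $c_r$ for $r\in I$ and $a_r$ for $r\notin I$ shows that $v_0\nind v_m\mid K_I$.

Let $\omega$ be a compatible $w$-polymatroid, and let $K=K_I$ with $I\subseteq[r-1]$. Then $\omega(v_0;v_r\mid Ka_r)=0$ and $\omega(v_0;a_rc_rv_r\mid Kv_{r-1})=0$. Both follow from d-separation, except that the second is trivial for $r=1$. By \eqref{eq:chain},
\begin{align*}
\omega(v_0;v_r\mid K)+\omega(v_0;v_r\mid Ka_rc_r)
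&\le\omega(v_0;a_r\mid K)+\omega(v_0;c_rv_r\mid Ka_r)\\
&=\omega(v_0;a_rc_rv_r\mid K)\ \le\ \omega(v_0;v_{r-1}\mid K).
\end{align*}
Induction on $r$ gives $\sum_{I\subseteq[m]}\omega(v_0;v_m\mid K_I)\le\omega(v_0)\le w$. Since $\omega$ is integer valued, it witnesses at most $w$ of these $2^m$ dependences. The claim follows from (W).
\end{proof}

The number of summands needed in the worst case is thus $2^{\Theta(n)}$. We have not determined the base of this exponential, which lies between $2^{1/3}$ and $2$.

\end{document}
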